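\documentclass{amsart}
\usepackage{amsmath,amssymb}
\title{A Fine--Wilf Criterion for Noncounting Classes of Order Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\mathcal D}

\begin{document}

\begin{abstract}
Brzozowski asked whether every class of the congruence generated by
$x^k=x^{k+1}$ is a regular language. The only open case is $k=2$. We
show that in this case the class of a word $w$ is star-free unless $w$
is divisible by the square of an \emph{exceptional} word, one whose
powers contain an explicit violation of a Fine--Wilf property. We then
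rule out such violations whenever no three nested squares dividing $w$
have comparable periods. We know of no exceptional word, but we do not
prove that none exists, so the general question remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite alphabet. The \emph{noncounting classes of order
$k$} are the classes of the congruence on $A^*$ generated by the pairs
$(x^k,x^{k+1})$. They were studied in~\cite{BCG}, and the following
question is on Brzozowski's list of open problems about regular
languages~\cite{Br}.

\begin{problem}\label{problem}
Is every noncounting class a regular language?
\end{problem}

For $k=1$ the answer is yes, by a theorem of Green and Rees~\cite{GR}.
It is also yes for $k\ge6$ by McCammond~\cite{Mc}, for $k\ge5$ by de
Luca and Varricchio~\cite{dLV}, for $k\ge4$ by do Lago~\cite{dL1}, and
for $k\ge3$ by Guba~\cite{Gu}; see the survey~\cite{dLS}. For $k=2$ even
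the word problem is open. Plyushchenko and Shur~\cite{PS} solved it over
two letters when one of the words is equivalent to an almost
overlap-free word. The work closest to ours is~\cite{dL1}, where do Lago
builds a rewriting system and shows that the classes are regular
provided that all of its rules are \emph{stable}.

This paper treats $k=2$. It does not settle Problem~\ref{problem}, but
it proves stability in every situation except one. That situation,
described in Definition~\ref{def:exceptional}, is an overlap of two
nearly periodic intervals in a periodic word $t^\infty$, and a word $t$
for which it occurs is called \emph{exceptional}. We say that $u$
\emph{divides} $w$ if $u$ is a factor of a word in the class of $w$.

\begin{theorem}\label{thm:main}
Suppose that $w$ is not divisible by $t^2$ for any exceptional word $t$.
Then the class of $w$ modulo $x^2=x^3$ is a star-free regular language
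with a unique shortest word, and the divisors of $w$ lie in finitely
many classes.
\end{theorem}

The theorem places no restriction on the alphabet or on the depth to
which squares are nested. It also allows a single shorter periodicity to
cover an entire period of a longer one.

In Section 2, we introduce absorption, roots and zones. In Section 3, we
construct the rewriting system and show that stability implies
regularity. That implication is due to do Lago. We prove it again
because we need a version restricted to the divisors of one word.

Section 4 contains the main new step: a shortest unstable root is
exceptional. In Section 5, we verify the hypothesis of
Theorem~\ref{thm:main} for the family of \emph{sparse} words. Section 6
states what remains to be proved.

\section{Background}

\subsection{Words and Periods}
Write $\sim$ for the congruence generated by all pairs $(x^2,x^3)$, and
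$\equiv_n$ for the one generated by the pairs with $|x|<n$. A
\emph{period} of a word $u$ is an integer $p$ with $1\le p\le|u|$ such
that any two letters of $u$ at distance $p$ agree. A nonempty word is
\emph{primitive} if it is not a proper power.

We write $t^\infty$ for the two-sided infinite word $\cdots ttt\cdots$.
The interval $[i,j)$ of a word consists of the positions $i,\dots,j-1$,
and we use the same symbol for the factor written there.

\subsection{Absorption}
Fix $n$. A word $u$ \emph{absorbs $x$ on the right} if $uxy\equiv_nu$
for some $y$. Absorption on the left is defined symmetrically. The
following facts and their mirror images are immediate.
\begin{enumerate}
\item[(A1)] If $u$ absorbs $x$ on the right, then so does every word
ending in $u$. Moreover, $u$ absorbs $xx'$ if and only if $u$ absorbs
$x$ and $ux$ absorbs $x'$.
\item[(A2)] If $u$ absorbs $x$ on the right, then $u$ and $ux$ absorb
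the same words on the left.
\item[(A3)] If $u$ has a period $p<n$ and $|u|\ge2p$, then $u$ absorbs
every continuation that preserves this period.
\end{enumerate}
The \emph{closure} of an interval is obtained by adding, on each side,
all the adjacent letters that it absorbs. By (A1) and (A2), a closure
contains the closure of each of its subintervals.

A word can absorb a whole period only in a trivial way.

\begin{lemma}\label{lem:period}
Suppose $xu=ux'$ with $0<|x|<n$. If $u$ absorbs $x$ on the left or $x'$
on the right, then $xu\equiv_nu$.
\end{lemma}
\begin{proof}
By symmetry, assume $yxu\equiv_nu$. Then
$y^2x^2u=y(yxu)x'\equiv_nyux'=yxu\equiv_nu$. Therefore
\[
u\equiv_ny^2x^2u\equiv_ny^2x^3u=(y^2x^2u)x'\equiv_nux'.\qedhere
\]
\end{proof}

\subsection{Roots and Full Words}

\begin{definition}
A \emph{root} is a primitive word $t$ such that no factor of $t^\infty$
is $\equiv_{|t|}$-equivalent to a shorter word. A word is
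\emph{$t$-full} if it has an occurrence in $t^\infty$ whose closure,
taken with $n=|t|$, has length at least $2|t|$. It is \emph{minimal} if
none of its proper factors is $t$-full. The root $t$ is \emph{stable} if
no $t$-full word has a period smaller than $|t|$.
\end{definition}

If $t$ is stable, then a $t$-full word $u$ has length at least $|t|$, so
its position in $t^\infty$ is unique modulo $|t|$. Let $u^+$ be the
factor of $t^\infty$ obtained by extending $u$ by $|t|$ letters. It both
begins and ends with $u$.

\begin{lemma}\label{lem:valid}
If $t$ is stable and $u$ is $t$-full, then $u^+\equiv_{|t|+1}u$.
\end{lemma}
\begin{proof}
Write $\equiv$ for $\equiv_{|t|+1}$. Choose a factor $xuy$ of $t^\infty$
of length at least $2|t|$ with $\bar xxu\equiv u\equiv uy\bar y$. Then
$xu^+y\equiv xuy$. Multiply by $\bar x$ on the left and by $\bar y$ on
the right, and use that $u^+$ begins and ends with $u$.
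\end{proof}

\begin{example}\label{ex:ababa}
The words $a$, $ab$, $aba$ and $t=ababa$ are roots. The word $baba$
absorbs $a$ on the left and $abab$ absorbs $a$ on the right, so
$babaabab$ is $t$-full although it is shorter than $t^2$. The
corresponding relation is $babaababaabab\sim babaabab$.
\end{example}

\subsection{Zones}
Let $z$ and $t$ be roots with $|z|<|t|$, and consider an occurrence of a
$z$-full word in $t^\infty$. When there is one, we write $z\prec t$. The
\emph{run} of the occurrence is the largest surrounding interval on
which $t^\infty$ agrees with $z^\infty$. Its \emph{zone} is its closure,
taken with $n=|t|$. We say that the occurrence has a \emph{tail} if its
zone is larger than its run.

\begin{example}
Tails come from shorter roots. The word $(ababc)^2$ absorbs $abab$ on
the right by periodicity. This copy of $abab$ then absorbs a further
letter $a$, which breaks the period $5$.
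\end{example}

\begin{definition}\label{def:exceptional}
A root $t$ is \emph{exceptional} if $t^\infty$ contains two occurrences
of full words for shorter roots, with zones $Z\ne Z'$, such that
\begin{enumerate}
\item $Z$ and $Z'$ have at least $|t|$ positions in common,
\item neither zone extends strictly beyond both ends of the other, and
\item at least one of the two occurrences has a tail.
\end{enumerate}
\end{definition}

The theorem of Fine and Wilf~\cite{FW} limits the overlap of two
distinct runs, and an exceptional root violates the analogous limit for
zones. The root $ababa$ is not exceptional. Its zones $ababa$ and
$abaaba$ each cover a whole period, but they share only three letters.

\section{A Rewriting System}

Fix a word $w$ and let $\D$ be the set of its divisors. This set is
closed under $\sim$ and under taking factors. Call a root $t$
\emph{relevant} if $t^2\in\D$. Equivalently, some $t$-full word lies in
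$\D$, and then every factor of $t^\infty$ does.

\emph{Throughout this section we assume that all relevant roots of
length less than $n$ are stable.} The \emph{rules} are the replacements
$u^+\to u$, where $u$ is a minimal full word for one of these roots. All
words are in $\D$, all full words belong to these roots, and absorption
refers to $\equiv_n$.

\begin{proposition}\label{prop:complete}
Every word reduces to a unique irreducible word, its \emph{normal form}.
Two words are $\equiv_n$-equivalent if and only if they have the same
normal form.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:complete}}
We begin by describing how a rule can meet a full word for a longer
root.

\begin{lemma}\label{lem:overlap}
Let $u^+\to u$ be a rule with root $z$, and let $v$ be a minimal
$y$-full word with $|y|>|z|$. Then neither of $v$ and $u^+$ contains the
other, and they overlap in at most $|u|$ letters.
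\end{lemma}
\begin{proof}
The word $u^+$ does not contain $v$ because $y$ is stable, and $v$ does
not contain $u^+$ because $y$ is a root. Suppose that a suffix of $v$ of
length greater than $|u|$ is a prefix of $u^+$. By
Lemma~\ref{lem:valid}, the last letter of $v$ is absorbed by the rest of
$v$ modulo $\equiv_{|y|}$. Deleting this letter leaves the closure
unchanged, contrary to minimality. The other side is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
The rules shorten words, so for uniqueness it suffices to resolve two
overlapping left sides $u^+$ and $v^+$. Let their roots be $z$ and $y$,
with $|z|\le|y|$.

If $|z|=|y|$ and the overlap has at least $|z|$ letters, then the union
has period $|z|$ and both rules give the same result. In every other
case the overlap has at most $\min(|u|,|v|)$ letters. This is clear when
$|z|=|y|$. When $|z|<|y|$, the word $v^+$ does not contain $u^+$ and the
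overlap does not contain $v$, so Lemma~\ref{lem:overlap} applies. Hence
one rule can be applied by deleting a prefix of the union and the other
by deleting a suffix, and each leaves the other applicable.

By Lemma~\ref{lem:valid}, it remains to connect $x^2$ and $x^3$ by rules
whenever $x^2\in\D$ and $|x|<n$. We use induction on $n$ and on $|x|$.
If $x$ is a proper power, induction applies. If $x$ is a root, then
$x^2$ is full, and a single rule takes $x^3$ to $x^2$.

Otherwise, the proposition for $\equiv_{|x|}$ shows that $x^\infty$
contains a left side $u^+$ whose root $z$ is shorter than $x$. If $x$
contains $u^+$, then $x$ reduces to a shorter word and induction
applies. So write $x=y_2y_1$, where $u^+$ is a prefix of $yyy\cdots$ for
$y=y_1y_2$, and $|y_1|<|u^+|$.

Let $o$ be the part of $u^+$ beyond the first $y$, which may be empty.
Then $|o|<|z|$, since otherwise $x^\infty$ would have period $|z|$. Let
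$s$ be $y$ with its first $|z|$ letters deleted. One rule takes $yo$ to
$so$, which begins with $u$ and hence with $o$. Thus $y^jo$ reduces to
$s^jo$, and $u$ is a prefix of $sss\cdots$.

If $|y_1|\ge|o|$, then $x^2$ and $x^3$ reduce to $y_2sy_1$ and
$y_2s^2y_1$. In the first of these, the period $|s|$ extends from the
displayed $s$ by at least $\min(|y_2|,|s|)$ letters to the left and
$\min(|y_1|,|u|)$ letters to the right. These numbers add up to at least
$|s|$. So the two words differ by a square and a cube of period $|s|$.

If $|y_1|<|o|$, then $x^2=y_2\cdot yy_1$, and $x^3$ reduces to
$y_2\cdot s\cdot yy_1$. Here $y_2$ ends with $s$ and $y$ begins with
$s$, so the same conclusion holds. In both cases induction finishes the
proof.
\end{proof}

\subsection{Witnesses}
The normal form can be computed from left to right. Append one letter at
a time, and whenever the word ends with a left side $u^+$, delete its
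last $|u^+|-|u|$ letters. The result is a prefix of the previous word,
so it is irreducible. We call this the \emph{stack algorithm}.

A \emph{witness} for position $j$ of a word is a minimal $z$-full factor
$[i,i')$, for some root $z$, such that $i'\le j$ and $[i,j+1)$ has
period $|z|$. By Lemma~\ref{lem:valid}, a witness absorbs $[i',j+1)$. In
an irreducible word we have $j+1-i'<|z|$.

\begin{lemma}\label{lem:witness}
Let $ux$ be irreducible, where $x$ is a letter that $u$ absorbs. Then
the last position of $ux$ has a witness. Consequently, neither end
letter of a minimal full word is absorbed by the rest of that word.
\end{lemma}
\begin{proof}
Run the stack algorithm on a word $uxy\equiv_nu$. At some step the
letter $x$ is deleted, and the right side of the rule used at that step
is a witness.

A minimal $z$-full word $v$ is irreducible. By stability, a witness for
its last position would have a root of length at most $|z|$. If the
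lengths were equal, the witness would be a proper $z$-full factor of
$v$. A shorter root is excluded by Lemma~\ref{lem:overlap}. The first
letter is symmetric.
\end{proof}

\begin{lemma}\label{lem:chain}
Suppose that $[a,b')$ is irreducible and that $[a,b)$ absorbs $[b,b')$,
where $b<b'$. Then there are minimal full factors $[a_i,b_i)$ with roots
$z_1\succ z_2\succ\dots\succ z_k$ such that
\[
a\le a_1<\dots<a_k,\qquad b_1\le b<b_2<\dots<b_{k+1}=b',
\]
and $[a_i,b_{i+1})$ has period $|z_i|$. In particular, each $[a_i,b_i)$
absorbs $[b_i,b')$, and
\[
b'-b\le\sum_{i=1}^k(|z_i|-1).
\]
\end{lemma}
\begin{proof}
Take the witness $v$ for position $b'-1$ that ends first. If it ends at
or before $b$, we are done. Otherwise its last position has a witness,
and we let $v'$ be the one that ends first. By Lemma~\ref{lem:witness},
$v'$ starts before $v$. So $v$ has the period of $v'$, and by stability
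the root of $v$ is no longer than the root of $v'$. If the lengths were
equal, then $v'$ would be an earlier witness for $b'-1$. Now repeat the
argument with $v'$ in place of $v$.
\end{proof}

\begin{lemma}\label{lem:longest}
If an irreducible word $u$ is $\equiv_n$-equivalent to a word containing
a $z$-full word, then $u$ has no period smaller than $|z|$.
\end{lemma}
\begin{proof}
Consider the greatest length of a root that has a full word inside a
given word. By Lemma~\ref{lem:overlap}, applying a rule does not
decrease it. So $u$ contains a full word for a stable root of length at
least $|z|$.
\end{proof}

\begin{proposition}\label{prop:regular}
If all relevant roots are stable, then $w$ satisfies the conclusions of
Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
The results above hold for every $n$. Applying Lemma~\ref{lem:longest}
to the normal form of $w$, with $n$ large, shows that all relevant roots
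have length at most $|w|$. So $\sim$ agrees with $\equiv_{|w|+1}$ on
$\D$, and the normal form $w_0$ of $w$ is the unique shortest word in
its class.

Suppose that $uv\sim w$ with $u$ irreducible. Run the stack algorithm on
$uv$, and write $u=u_0u_1$, where $u_0$ is the part of $u$ that is never
deleted. Then $u_0$ is a prefix of $w_0$ and absorbs $u_1$.
Lemma~\ref{lem:chain} gives $|u_1|\le|w|^2$. Thus the prefixes of words
equivalent to $w$ lie in finitely many classes, and the class of $w$ is
regular.

The mirror argument, applied to each of these prefixes, shows that $\D$
is a finite union of classes. Finally, the syntactic monoid of the class
of $w$ is finite and satisfies $x^2=x^3$. A language with a finite
aperiodic syntactic monoid is star-free~\cite{Sch}.
\end{proof}

\section{Stability}

\begin{theorem}\label{thm:stable}
Let $t$ be a relevant root such that all shorter relevant roots are
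stable. Then $t$ is stable or exceptional.
\end{theorem}

We first derive the main theorem from this one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
No relevant root is exceptional. By Theorem~\ref{thm:stable} and
induction on length, all relevant roots are stable. Now apply
Proposition~\ref{prop:regular}.
\end{proof}

\subsection{Two Copies of an Unstable Word}
Let $n=|t|$, and suppose that $t$ is not stable. Then some minimal
$t$-full word $V$ has a period $p<n$. Put $e=n-p$. By (A1) and (A2),
neither end letter of $V$ is absorbed by the rest of $V$. Hence (A3)
gives $|V|\le2p$.

From now on, intervals are taken in $t^\infty$. All of its factors are
irreducible and lie in $\D$. Let $[c-n,b)$ and $[c,b+n)$ be consecutive
occurrences of $V$, so that $b-c=|V|-n$. This number may be negative.
Let the closure of the first occurrence end at $b'=b+\beta$, and let the
closure of the second begin at $c'=c-\alpha$. Both numbers are finite by
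Lemma~\ref{lem:chain}. Since $V$ is full,
\begin{equation}\label{eq:full}
b'-c'\ge n.
\end{equation}
It follows that
\begin{equation}\label{eq:sum}
\alpha+\beta\ge2n-|V|\ge2e.
\end{equation}
Let $E$ be the prefix of $V$ of length $|V|-p$, which may be empty. It
is also a suffix of $V$, so it occurs at both $[c-e,b)$ and $[c,b+e)$.

When $\beta>0$, apply Lemma~\ref{lem:chain} to the first occurrence of
$V$. We have $b_1=b$, because the last letter of $V$ is not absorbed.
Thus $V$ has a minimal full suffix $I=[a,b)$ whose zone $Z_I$ ends at
$b'$. Let $r$ be the length of its root, and let its run end at $\rho$.
Then
\begin{equation}\label{eq:run}
b<\rho<b+r,\qquad\rho\le b'.
\end{equation}
If $\rho<b'$, the second member of the chain is a full word
$I_2=[a_2,b_2)$ that lies in $[a,\rho)$, has a root of length less than
$r$, and absorbs everything up to $b'$. We say that $I$ has an
\emph{early tail} if $\rho<b'$ and $a_2<c$.

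Symmetrically, when $\alpha>0$ the second occurrence of $V$ has a
minimal full prefix $F=[c,d)$ whose zone $Z_F$ begins at $c'$. Let $s$
be the length of its root. When $\alpha=0$, we let $F$ be empty and put
$d=c$.

The following lemma says that enough absorption on the right forces a
whole period of absorption on the left. We postpone its proof to
Section~\ref{sec:transfer}.

\begin{lemma}\label{lem:transfer}
Suppose $\beta\ge e$. Then $a<c-e$. If moreover $I$ has no early tail,
then
\[
b+e\le\rho,\qquad c>a+r,\qquad\alpha\ge r,
\]
and $[c,\rho)$ absorbs $[\rho,b')$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:stable}}
By \eqref{eq:sum} and symmetry, we may assume $\beta\ge e$. Then
$a<c-e$. There are three cases.

\smallskip\noindent\textbf{Case 1:} $d\le b'$.

Suppose first that $I$ has no early tail. Since $[c,\rho)$ absorbs
$[\rho,b')$, Lemma~\ref{lem:witness} forces $d\le\rho$. Because $c-r>a$,
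the interval $[c-r,d)$ lies in the run of $I$. It therefore both begins
and ends with $F$. Since $\alpha\ge r$, the word $F$ absorbs $[c-r,c)$.
Lemma~\ref{lem:period} gives $[c-r,d)\equiv_nF$, which is impossible
because $t$ is a root.

So $I$ has an early tail. Let $Z_2$ be the zone of $I_2$. It contains
$[a_2,b')$, hence $F$, and hence $[c',b')$. It is contained in $Z_I$,
and both zones end at $b'$. By Lemma~\ref{lem:longest}, $Z_2$ does not
contain $I$, since $I_2$ has a period smaller than $r$. Thus
$Z_2\ne Z_I$, and \eqref{eq:full} shows that $t$ is exceptional.

\smallskip\noindent\textbf{Case 2:} $d>b'$ and $a\ge c'$.

Here $\alpha\ge c-a>e$, so this is the mirror image of Case 1.

\smallskip\noindent\textbf{Case 3:} $d>b'$ and $a<c'$.

The zones $Z_I$ and $Z_F$ intersect in $[c',b')$, and neither contains
the other. By \eqref{eq:full}, the root $t$ is exceptional if $I$ or $F$
has a tail.

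Suppose that neither does. Then $\beta<r$ and $\alpha<s$, by
\eqref{eq:run} and its mirror image. Lemma~\ref{lem:transfer} gives
$\alpha\ge r>\beta\ge e$. So the mirror image of that lemma applies too,
and it gives $\beta\ge s$. We obtain
\[
r\le\alpha<s\le\beta<r,
\]
a contradiction.\qed

\subsection{Proof of Lemma~\ref{lem:transfer}}\label{sec:transfer}
Suppose that $a\ge c-e$. Then $I$ is a suffix of $E$, so $E$ absorbs
$[b,b+e)$. The interval $[c-e,b+e)$ begins and ends with $E$, and
Lemma~\ref{lem:period} shortens it to $E$. This is impossible because
$t$ is a root. Hence $a<c-e$.

Now assume that $I$ has no early tail. If $\rho=b'$, then $b+e\le\rho$
and $[\rho,b')$ is empty. If $\rho<b'$, then $[c,\rho)$ contains $I_2$
and so absorbs $[\rho,b')$. In this case too $b+e\le\rho$. Otherwise the
last letter of $E=[c,b+e)$ would be absorbed by the rest of $E$, and the
same would be true of $V$. By \eqref{eq:run}, we get $e<r$.

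Next we show that $c>a+r$. Extend the run of $I$ to a two-sided infinite
word with period $r$, and let $W$ be the factor $[c-r,b)$ of that word.
Both occurrences of $E$ lie in the run, so $W$ begins and ends with $E$.
It therefore has the period $|W|-|E|=r-e$. If $c\le a+r$, then $W$
contains $I$, contrary to the stability of the root of $I$.

It remains to bound $\alpha$. The point is that the difference $q=n-r$
is a period of a long prefix of $V$. For $c\le i<\rho$, the letters at
positions $i$, $i-r$ and $i-r+n$ agree. Hence the word
\[
U=[c,\rho+q)
\]
has period $q$, and it begins and ends with $[c,\rho)$. By
\eqref{eq:run}, it is a prefix of $V=[c,b+n)$.

Let $T=[\rho,b')$. The word $[c,\rho)$ absorbs $T$, so
Lemma~\ref{lem:period} gives $|T|<q$. Thus the word $UT$ still has
period $q$. Write $U=xU'$, where $x$ is a letter. The word $U'$ ends
with $[c,\rho)$, so it absorbs $T$.

If $|UT|>2q$, then $U'T$ absorbs $x$ on the left by (A3), and so does
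$U'$ by (A2). The first letter of $V$ would then be absorbed by the rest
of $V$, which is false. Therefore $b'+q-c=|UT|\le2q$. Combining this
with \eqref{eq:full} gives
\[
\alpha=(b'-c')-(b'-c)\ge n-q=r.\qed
\]

\section{Sparse Words}

Tails can only be produced by a chain $y\prec z\prec t$ of three roots
with $|y|\ge2$. Here we show that they are harmless unless the three
lengths are comparable.

\begin{definition}
A word $w$ is \emph{sparse} if $|t|\ge200\,|y|$ for every chain
$y\prec z\prec t$ of relevant roots with $|y|\ge2$.
\end{definition}

Nothing is required of a pair $z\prec t$. In particular, the run of a
$z$-full word may be longer than $t$, as in Example~\ref{ex:ababa}.

\begin{theorem}\label{thm:sparse}
Every sparse word satisfies the conclusions of Theorem~\ref{thm:main}.
\end{theorem}

We need a bound on the lengths of runs.

\begin{lemma}\label{lem:runs}
Let $t$ be a root. A factor of $t^\infty$ with a period $r<|t|$ has
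length less than $3r$ and less than $2|t|-r$.
\end{lemma}
\begin{proof}
The word $t^\infty$ contains no cube of period less than $|t|$, which
gives the first bound. Put $q=|t|-r$. If $[i,j)$ has period $r$, then
$[i+r,j+q)$ has period $q$. Hence $j+q-i-r<3q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $t$ be a relevant root of length $n$, and assume that all shorter
relevant roots are stable. By Theorem~\ref{thm:stable} and
Proposition~\ref{prop:regular}, it suffices to show that distinct zones
of $t^\infty$ share fewer than $n$ positions.

Put $\varepsilon=n/99$. For any chain
$t\succ z\succ y_1\succ y_2\succ\cdots$, sparseness gives
\[
\sum_i(|y_i|-1)\le
2n\Bigl(\frac1{200}+\frac1{200^2}+\cdots\Bigr)<\varepsilon.
\]
Lemma~\ref{lem:chain} now has two consequences. First, a zone in
$t^\infty$ extends beyond its run by less than $\varepsilon$ on each
side. Second, if $z\prec t$, then every $z$-full word has length at
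least $2|z|-2\varepsilon$.

Suppose that two distinct zones share $n$ positions, and let $s\le r$ be
the lengths of their roots. Their runs are distinct and meet in a word
$O$ with $|O|\ge n-2\varepsilon$. Lemma~\ref{lem:runs} gives
$2r-2\varepsilon<2n-r$, so
\[
r<\frac{2n+2\varepsilon}{3}<|O|.
\]
Hence $s\ne r$, since the runs are distinct, and $2s\ne r$, since roots
are primitive.

Apply Lemma~\ref{lem:runs} to $O$ and the root of length $r$. It gives
$|O|<3s$ and $|O|<2r-s$. Therefore
\[
\frac{n-2\varepsilon}{3}<s<\frac{n+10\varepsilon}{3},
\qquad r>\frac{2n-4\varepsilon}{3}.
\]
So $\delta=|r-2s|$ satisfies $0<\delta<8\varepsilon$. Deleting the first
$\min(r,2s)$ letters of $O$ leaves a word with period $\delta$ and
length at least
\[
|O|-r>\frac{n-8\varepsilon}{3}>24\varepsilon>3\delta.
\]
This contradicts Lemma~\ref{lem:runs}.
\end{proof}

\section{Conjectures and Related Results}

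We have neither found an exceptional root nor been able to exclude one.

\begin{conjecture}\label{conj}
No root is exceptional.
\end{conjecture}

\begin{corollary}
If Conjecture~\ref{conj} holds, then Problem~\ref{problem} has a
positive answer, and the word problem for $x^2=x^3$ is decidable.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thm:main}. For the second,
the rules can be computed in order of root length. By
Proposition~\ref{prop:complete}, a primitive word $t$ is a root exactly
when no rule with a shorter root applies to $t^\infty$. Closures are
computed from witnesses, and minimal $t$-full words have length at most
$2|t|$. To compare two words, compute their normal forms using the roots
that are no longer than the longer word.
\end{proof}

The conjecture is decidable for roots up to any given length, so a
counterexample would be found by a finite search. By the proof of
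Theorem~\ref{thm:sparse}, a shortest counterexample $t$ has a square
that is not sparse.

Finally, Lemma~\ref{lem:period} is special to the identity $x^2=x^3$.
For $x^2=x^{2+m}$ with $m\ge2$ it fails, and do Lago~\cite{dL2} found
maximal subgroups that are free Burnside groups of rank $2m-1$. These
groups are infinite for large $m$.

\begin{thebibliography}{99}
\bibitem{Br} J. Brzozowski, \emph{Open problems about regular
languages}, in: Formal Language Theory, Perspectives and Open Problems,
Academic Press, 1980, 23--47.
\bibitem{BCG} J. Brzozowski, K. Culik, and A. Gabrielian,
\emph{Classification of noncounting events}, J. Comput. System Sci.
\textbf{5} (1971), 41--53.
\bibitem{dLV} A. de Luca and S. Varricchio, \emph{On non-counting
regular classes}, Lecture Notes in Comput. Sci. \textbf{443} (1990),
74--87.
\bibitem{dL1} A. P. do Lago, \emph{On the Burnside semigroups
$x^n=x^{n+m}$}, Internat. J. Algebra Comput. \textbf{6} (1996),
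179--227.
\bibitem{dL2} A. P. do Lago, \emph{Maximal groups in free Burnside
semigroups}, in: LATIN '98, Lecture Notes in Comput. Sci.
\textbf{1380}, 1998.
\bibitem{dLS} A. P. do Lago and I. Simon, \emph{Free Burnside
semigroups}, RAIRO Theor. Inform. Appl. \textbf{35} (2001), 579--595.
\bibitem{FW} N. J. Fine and H. S. Wilf, \emph{Uniqueness theorems for
periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965),
109--114.
\bibitem{GR} J. A. Green and D. Rees, \emph{On semigroups in which
$x^r=x$}, Proc. Cambridge Philos. Soc. \textbf{48} (1952), 35--40.
\bibitem{Gu} V. S. Guba, \emph{The word problem for the relatively free
semigroup satisfying $T^m=T^{m+n}$ with $m\ge3$}, Internat. J. Algebra
Comput. \textbf{3} (1993), 335--347.
\bibitem{Mc} J. McCammond, \emph{The solution to the word problem for
the relatively free semigroups satisfying $T^a=T^{a+b}$ with $a\ge6$},
Internat. J. Algebra Comput. \textbf{1} (1991), 1--32.
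\bibitem{PS} A. N. Plyushchenko and A. M. Shur, \emph{Almost
overlap-free words and the word problem for the free Burnside semigroup
satisfying $x^2=x^3$}, arXiv:1102.4315.
\bibitem{Sch} M.-P. Sch\"utzenberger, \emph{On finite monoids having
only trivial subgroups}, Information and Control \textbf{8} (1965),
190--194.
\end{thebibliography}

\end{document}
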